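\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\f}{\varphi}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

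\begin{document}

\title[Toeplitz operators with three-valued symbols]{The invariant subspace problem for Toeplitz operators with three-valued symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Toeplitz operators on the Hardy space whose symbols take finitely many values, the level sets being arbitrary measurable subsets of the circle. We prove that such an operator has a non-trivial invariant subspace whenever the values lie on the boundary of their convex hull. In particular, this solves the invariant subspace problem for all symbols with three values and for all unimodular symbols with finitely many values. The subspace is explicit: unless the values are collinear or the symbol is a step function, the orbit of the constant function spans a subspace of infinite codimension. We obtain the same conclusion when one value lies inside the convex hull, provided that its level set is not a finite union of arcs.
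\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec.a}

\subsection{Overview}
In the 1980s, Peller \cite{Pe83,Pe86} began a systematic study of the question of whether every Toeplitz operator $T_\f$ on the Hardy space $H^2$ has a non-trivial invariant subspace. He gave a positive answer for classes of continuous symbols $\f$, under conditions on the modulus of continuity and on the geometry of the range, and later \cite{Pe93} for classes of piecewise continuous symbols. His method is based on estimates for the growth of the resolvent near the spectrum. For rational and for sufficiently smooth symbols, invariant subspaces can also be read off from similarity models, see e.g. Clark and Morrel \cite{CM} and Yakubovich \cite{Ya}.

All these results require some regularity of $\f$. For merely measurable symbols the picture is very different. If $\f$ takes two values, then $T_\f$ is an affine function of a self-adjoint Toeplitz operator, and its spectral theory is completely described by the work of Rosenblum \cite{Ro} and Ismagilov \cite{Is}. The next case is
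\begin{equation}
\f=\lambda_1\chi_{E_1}+\lambda_2\chi_{E_2}+\lambda_3\chi_{E_3},
\label{a1}
\end{equation}
where $E_1,E_2,E_3$ is a measurable partition of the circle and $\lambda_1,\lambda_2,\lambda_3\in\bbC$.

\medskip
\textbf{Question:}
\emph{Does every Toeplitz operator with a symbol of the form \eqref{a1} have a non-trivial invariant subspace?}
\medskip

\noindent
As far as we know, this question goes back to Peller (see \cite{Pe93}) and has remained open. General theorems on invariant subspaces do not appear to cover it. For example, the theorem of Brown, Chevreau and Pearcy \cite{BCP} concerns contractions whose spectrum contains the unit circle, while the spectrum of $T_\f$ lies in a triangle and can be as thin as two of its sides. Moreover, a Hilbert space operator without non-trivial invariant subspaces has recently been constructed \cite{Cl} (see also \cite{Ba,Tao}), so a positive answer has to use the structure of the operator.

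The aim of this paper is to show that \emph{the answer is positive}. More generally, we treat all symbols with finitely many values lying on the boundary of a convex set.

For irregular level sets, our argument needs no information about the resolvent inside the convex hull of the values. It starts from the classical Wiener--Hopf formula for the resolvent near infinity \cite{CSW,Ro}. This formula expresses the matrix elements of $f(T_\f)$ between reproducing kernels as integrals of hypergeometric type. The points at which the kernels are taken enter these integrals through exponents at the values $\lambda_j$. The new observation is that the dependence of the integrand on these points can be removed by applying suitable \emph{complex powers of the operators $T_\f-\lambda_j$} to the kernels. What remains is a finite-dimensional space of integrals, and the invariant subspace is found by linear algebra.

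\subsection{The structure of the paper}
The rest of this section contains the definitions and the statements. Section~\ref{sec.b} recalls the facts on functional calculus and on Herglotz integrals that we need. In Section~\ref{sec.c} we derive the explicit formula on which everything rests. Sections~\ref{sec.d} and~\ref{sec.e} deduce from it the two parts of Theorem~\ref{thm.cyc}. Step functions require a different, more traditional argument, which is given in Appendix~\ref{app.a}.

\subsection{Notation}
We write $\bbD$ for the open unit disc, $\bbT$ for the unit circle and $m$ for the normalised Lebesgue measure on $\bbT$. Subsets of $\bbT$ are considered up to sets of measure zero, and $\chi_E$ is the indicator function of $E$. The principal branch of the logarithm is denoted by $\Log$.

Let $P$ be the orthogonal projection of $L^2(\bbT)$ onto $H^2$. Inner products are linear in the first argument. The reproducing kernels of $H^2$ are
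\[
k_z(\zeta)=\frac1{1-\overline z\zeta},\qquad z\in\bbD;
\]
thus $\jap{x,k_z}=x(z)$ for $x\in H^2$, and $k_0$ is the constant function $1$. Kernels at distinct points are linearly independent. For $\f\in L^\infty(\bbT)$, the \emph{Toeplitz operator} with symbol $\f$ is
\[
T_\f x=P(\f x),\qquad x\in H^2 .
\]
Subspaces are closed, and \emph{non-trivial} means different from $\{0\}$ and $H^2$.

\subsection{Simple symbols}
We call $\f$ \emph{simple} if
\begin{equation}
\f=\sum_{j\in\calJ}\lambda_j\chi_{E_j},
\label{a2}
\end{equation}
where $\calJ$ is finite, the \emph{values} $\lambda_j$ are distinct, and the \emph{level sets} $E_j$ have positive measure and form a partition of $\bbT$. The convex hull of the values is denoted by $K$, and its boundary in $\bbC$ by $\partial K$. A simple symbol is a \emph{step function} if each of its level sets is a finite union of arcs.

\subsection{Main results}
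Our main result is

\begin{theorem}[Invariant subspaces]\label{thm.main}
Let $\f$ be a simple symbol all of whose values lie on $\partial K$. Then $T_\f$ has a non-trivial invariant subspace.
\end{theorem}

Three points always lie on the boundary of their convex hull, and so does any finite subset of a circle. Thus we obtain

\begin{corollary}\label{cor.three}
The operator $T_\f$ has a non-trivial invariant subspace in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $\f$ takes at most three values;
\item $\f$ is unimodular and takes finitely many values.
\end{enumerate}
\end{corollary}

When the level sets are irregular, we can say what the subspace is. For a finite non-empty set $Z\subset\bbD$, let
\[
\calM(Z)=\operatorname{clos\,span}\{T_\f^N k_z: z\in Z,\ N=0,1,2,\dots\}.
\]
This is a non-zero invariant subspace of $T_\f$.

\begin{theorem}[Non-cyclicity]\label{thm.cyc}
Let $\f$ be a simple symbol whose values are not collinear. Assume that one of the following conditions holds:
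\begin{enumerate}[\rm (i)]
\item all values lie on $\partial K$, and $\f$ is not a step function;
\item exactly one value lies in the interior of $K$, and the corresponding level set is not a finite union of arcs.
\end{enumerate}
Then $\calM(Z)$ has infinite codimension in $H^2$ for every finite non-empty set $Z\subset\bbD$. In particular, the constant function $1$ is not cyclic for $T_\f$.
\end{theorem}

The complementary case of step functions lies within the circle of ideas of \cite{Pe93}, and we claim no novelty for it. We include a proof to keep the paper self-contained.

\begin{proposition}\label{prp.step}
If $\f$ is a step function, then $T_\f$ has a non-trivial invariant subspace.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
If the values are collinear, then $\f=a+b\psi$ with $a,b\in\bbC$ and $\psi$ real-valued. In this case $T_\f$ is normal, and the spectral theorem applies. If the values are not collinear, we use Proposition~\ref{prp.step} when $\f$ is a step function and Theorem~\ref{thm.cyc}(i) when it is not.
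\end{proof}

\subsection{Informal description of the proof}
Consider the symbol \eqref{a1} with non-collinear values. We construct vectors $x_z,y_w\in H^2$, indexed by $z,w\in\bbD$, such that for all polynomials $p$
\begin{equation}
\jap{p(T_\f)x_z,y_w}
=\frac{Q_1(z,w)}{2\pi i}\int_{\lambda_1}^{\lambda_2}p(\lambda)\,d\lambda
+\frac{Q_2(z,w)}{2\pi i}\int_{\lambda_2}^{\lambda_3}p(\lambda)\,d\lambda .
\label{a3}
\end{equation}
The coefficients $Q_1$, $Q_2$ are explicit and do not depend on $p$. So for a fixed $z$, some non-trivial combination of any three vectors $y_w$ is orthogonal to the whole orbit of $x_z$. It remains to see that this combination is non-zero. Here the irregularity of the level sets works in our favour: a linear relation between the vectors $y_w$ forces $\f$ to be a step function.

\subsection{What remains open}
We do not settle the problem for general bounded symbols, nor for all simple ones. A value in the interior of $K$ may be surrounded by the spectrum, and then the corresponding complex powers are not available. Theorem~\ref{thm.cyc}(ii) gets round this difficulty for one such value only. For symbols with four values, the case left open is the one where the symbol is not a step function, one value lies inside $K$, and the level set of that value is a finite union of arcs. We also make no claim that our subspaces are hyperinvariant.

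\section{Operator theoretic and function theoretic background}\label{sec.b}

\subsection{Functional calculus on a convex set}\label{sec.b1}
The following theorem is due to B.~Delyon and F.~Delyon \cite{DD}, with a constant depending on $K$. The constant stated here is that of Crouzeix and Palencia \cite{CP}; its value plays no role for us.

\begin{theorem}\label{thm.DD}
Let $T$ be a bounded operator on a Hilbert space, and let $K\subset\bbC$ be a compact convex set containing $\jap{Tx,x}$ for all unit vectors $x$. Then
\[
\norm{p(T)}\le(1+\sqrt2)\max_K\abs{p}
\]
for every polynomial $p$.
\end{theorem}

Suppose that $K$ has non-empty interior. Let $A(K)$ be the algebra of functions continuous on $K$ and holomorphic in $\Int K$, with the supremum norm. Polynomials are dense in $A(K)$, and so $p\mapsto p(T)$ extends to a bounded algebra homomorphism $f\mapsto f(T)$ on $A(K)$.

This applies to $T=T_\f$ and to the convex hull $K$ of the values of a simple symbol $\f$, because for a unit vector $x\in H^2$
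\[
\jap{T_\f x,x}=\sum_{j\in\calJ}\lambda_j\int_{E_j}\abs{x}^2dm\in K .
\]

\subsection{Herglotz integrals of sets}\label{sec.b2}
For a measurable set $E\subset\bbT$ with $0<m(E)<1$, put
\[
h_E(w)=\int_E\frac{\zeta+w}{\zeta-w}\,dm(\zeta),\qquad
G_E(w)=\exp\bigl(i\pi h_E(w)\bigr),\qquad w\in\bbD .
\]
We use the following standard facts; see \cite[Chapters I--III]{Ga}.

The real part of $h_E$ is the Poisson integral of $\chi_E$. Hence
\begin{equation}
0<\Re h_E<1\ \text{ in }\bbD,\qquad h_E+\overline{h_E}=2\chi_E\ \text{ a.e. on }\bbT .
\label{b1}
\end{equation}
The function $G_E$ maps $\bbD$ into the upper half-plane. Therefore $G_E$ and $1/G_E$ belong to $H^p$ for all $p<1$. Taking $p=1/2$, we get
\begin{equation}
\sup_{0<r<1}\int_\bbT\exp\Bigl(\frac\pi2\abs{\Im h_E(r\zeta)}\Bigr)dm(\zeta)<\infty .
\label{b2}
\end{equation}
By \eqref{b1}, the boundary values of $G_E$ are negative a.e. on $E$ and positive a.e. on $\bbT\setminus E$.

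\begin{lemma}\label{lma.rat}
Suppose that $E$ is not a finite union of arcs. Then
\begin{enumerate}[\rm (i)]
\item $G_E$ is not a rational function;
\item $h_E$ is constant on some infinite subset of $\bbD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A rational function that is real on $\bbT$ changes sign there only finitely many times.

(ii) The function $\theta=(G_E-i)/(G_E+i)$ is inner. By Frostman's theorem \cite[Theorem II.6.4]{Ga}, there is $a\in\bbD$ such that $(\theta-a)/(1-\overline a\theta)$ is a Blaschke product. By (i), this product is not finite. So $G_E$ is constant on an infinite set. The same is true of $h_E$, because $h\mapsto e^{i\pi h}$ is injective in the strip $0<\Re h<1$.
\end{proof}

\section{An explicit formula for matrix elements}\label{sec.c}

\subsection{Setting}\label{sec.c1}
In Sections~\ref{sec.c}--\ref{sec.e}, the symbol $\f$ is as in \eqref{a2} and $T=T_\f$. We assume that $K$ has non-empty interior and that at most one value lies in $\Int K$.

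Let $\lambda_1,\dots,\lambda_n$ be the values on $\partial K$, numbered counterclockwise; here $n\ge3$. The interior value, if there is one, is denoted by $\lambda_*$. Thus $\calJ$ is either $\{1,\dots,n\}$ or $\{1,\dots,n,*\}$. \emph{If there is no interior value, all terms with the index $*$ are to be omitted.} The boundary values divide $\partial K$ into the oriented open segments
\[
I_0=(\lambda_n,\lambda_1),\qquad I_s=(\lambda_s,\lambda_{s+1}),\quad s=1,\dots,n-1 .
\]
We write $h_j=h_{E_j}$ and
\[
\omega_j=\omega_j(z,w)=\frac{h_j(w)+\overline{h_j(z)}}2,\qquad j\in\calJ,\quad z,w\in\bbD .
\]
Since $\sum_j h_j=1$, we have by \eqref{b1}
\begin{equation}
\sum_{j\in\calJ}\omega_j=1,\qquad 0<\Re\omega_j<1 .
\label{c1}
\end{equation}
Finally, we set $G_0=1$ and
\[
G_s=G_{E_1\cup\dots\cup E_s}=\exp\bigl(i\pi(h_1+\dots+h_s)\bigr),\qquad s=1,\dots,n-1 .
\]
Then
\begin{equation}
e^{-2\pi i(\omega_1+\dots+\omega_s)}=\frac{\overline{G_s(z)}}{G_s(w)},\qquad s=0,\dots,n-1 .
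\label{c2}
\end{equation}

\subsection{The resolvent near infinity}
The next lemma is a case of the classical inversion formula for Toeplitz operators \cite{CSW,Ro}. We prove it because the Wiener--Hopf factors involved may be unbounded.

\begin{lemma}\label{lma.res}
For all $z,w\in\bbD$ and all sufficiently large $\abs\lambda$,
\begin{equation}
\jap{(\lambda-T)^{-1}k_z,k_w}=\frac{F(\lambda)}{1-\overline zw},\qquad
F(\lambda)=\frac1\lambda\exp\Bigl(-\sum_{j\in\calJ}\omega_j\Log(1-\lambda_j/\lambda)\Bigr).
\label{c3}
\end{equation}
\end{lemma}

\begin{proof}
Put $c_j=\Log(1-\lambda_j/\lambda)$. Take $\abs\lambda>\max_j\abs{\lambda_j}$ so large that $\abs{c_j}\le\pi/(2\abs{\calJ})$ for all $j$. Define
\[
a=\exp\Bigl(-\frac12\sum_j c_jh_j\Bigr),\qquad b=\exp\Bigl(\frac12\sum_j\overline{c_j}\,h_j\Bigr).
\]
Both $\abs a^2$ and $\abs b^2$ are bounded in $\bbD$ by $\exp\bigl(\sum_j\abs{c_j}(1+\abs{\Im h_j})\bigr)$. By \eqref{b2} and H\"older's inequality, $a,b\in H^2$. By \eqref{b1}, a.e. on $\bbT$ we have
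\[
1-\f/\lambda=\exp\Bigl(\sum_jc_j\chi_{E_j}\Bigr)=\overline b/a .
\]
Therefore
\[
(I-T/\lambda)(ak_z)=P(\overline b\,k_z)=\overline{b(z)}\,k_z .
\]
It follows that $(\lambda-T)^{-1}k_z=ak_z/\bigl(\lambda\overline{b(z)}\bigr)$. Evaluating at $w$, we get \eqref{c3}.
\end{proof}

If $\lambda\notin K$, the ratio $(\lambda-\lambda_j)/(\lambda-\lambda_1)$ does not lie in $(-\infty,0]$. So the functions
\[
L_j(\lambda)=\Log\frac{\lambda-\lambda_j}{\lambda-\lambda_1},\qquad j\in\calJ,
\]
are holomorphic in $\bbC\setminus K$. Since $\sum_j\omega_j=1$, the formula
\begin{equation}
F(\lambda)=\frac1{\lambda-\lambda_1}\exp\Bigl(-\sum_{j\in\calJ}\omega_jL_j(\lambda)\Bigr)
\label{c4}
\end{equation}
gives a holomorphic continuation of $F$ to $\bbC\setminus K$.

\subsection{Choice of branches}\label{sec.c3}
For $j=1,\dots,n$, choose a closed ray $\rho_j$ issuing from $\lambda_j$ in the direction of an outer normal to $K$. The point of $K$ nearest to any point of $\rho_j$ is $\lambda_j$, so these rays are pairwise disjoint. They divide $\bbC\setminus K$ into $n$ open connected regions $R_0,\dots,R_{n-1}$, where $R_s$ is adjacent to $I_s$. For $1\le s\le n-1$, the ray $\rho_s$ separates $R_{s-1}$ from $R_s$. We also put $\rho_*=[\lambda_*,\lambda_n]\cup\rho_n$.

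For $j\in\calJ$, let $\ell_j$ be a holomorphic branch of $\log(\lambda-\lambda_j)$ in $\bbC\setminus\rho_j$. Its imaginary part is bounded. On each region $R_s$, the function $\ell_j-\ell_1-L_j$ is a constant belonging to $2\pi i\bbZ$. We normalise the branches by the condition
\begin{equation}
\ell_j=\ell_1+L_j\quad\text{in }R_0,\qquad j\in\calJ .
\label{c5}
\end{equation}
These branches do not depend on $z$ and $w$. Put
\[
\Pi(\lambda)=\exp\Bigl(-\sum_{j\in\calJ}\omega_j\ell_j(\lambda)\Bigr).
\]
The function $\Pi$ is holomorphic in a neighbourhood of each $I_s$, and
\begin{equation}
\abs{\Pi(\lambda)}\le C\prod_{j\in\calJ}\abs{\lambda-\lambda_j}^{-\Re\omega_j}.
\label{c6}
\end{equation}
By \eqref{c1}, it is integrable over $\partial K$.

\begin{lemma}\label{lma.bdry}
For all $z,w\in\bbD$ and $f\in A(K)$,
\begin{equation}
\jap{f(T)k_z,k_w}=\sum_{s=0}^{n-1}\frac{\overline{G_s(z)}}{G_s(w)(1-\overline zw)}\cdot\frac1{2\pi i}\int_{I_s}f(\lambda)\Pi(\lambda)\,d\lambda .
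\label{c7}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: comparison of $F$ and $\Pi$.}
By \eqref{c4} and \eqref{c1},
\[
F/\Pi=\exp\Bigl(\sum_{j\in\calJ}\omega_j(\ell_j-\ell_1-L_j)\Bigr).
\]
So this ratio is constant on each $R_s$, and by \eqref{c5} it equals $1$ on $R_0$.

Let $1\le s\le n-1$. When $\lambda$ passes from $R_{s-1}$ to $R_s$, it crosses $\rho_s$ counterclockwise with respect to $\lambda_s$. At the crossing, $\ell_s$ jumps by $-2\pi i$, while $F$ and all the other $\ell_j$ are continuous. Thus $\Pi$ is multiplied by $e^{2\pi i\omega_s}$, and $F/\Pi$ is multiplied by $e^{-2\pi i\omega_s}$. Using \eqref{c2}, we find
\begin{equation}
F=\frac{\overline{G_s(z)}}{G_s(w)}\,\Pi\quad\text{in }R_s,\qquad s=0,\dots,n-1 .
\label{c8}
\end{equation}

\emph{Step 2: shrinking the contour.}
Let $p$ be a polynomial. By Lemma~\ref{lma.res}, for large $R$
\[
\jap{p(T)k_z,k_w}=\frac1{1-\overline zw}\cdot\frac1{2\pi i}\int_{\abs\lambda=R}p(\lambda)F(\lambda)\,d\lambda .
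\]
The integrand is holomorphic in $\bbC\setminus K$, and by \eqref{c8} it extends continuously from the outside to each $I_s$. So we may replace the circle by $\partial K$, modified by exterior circular arcs of small radius $\varepsilon$ around $\lambda_1,\dots,\lambda_n$. By \eqref{c6} and \eqref{c8}, the arc around $\lambda_j$ contributes $O(\varepsilon^{1-\Re\omega_j})$, which tends to zero with $\varepsilon$. This gives \eqref{c7} for $f=p$.

\emph{Step 3: concluding the proof.}
Both sides of \eqref{c7} are continuous functionals of $f\in A(K)$: the left one by Theorem~\ref{thm.DD}, and the right one because $\Pi$ is integrable. Since polynomials are dense in $A(K)$, the proof is complete.
\end{proof}

\begin{remark*}
Integrals of this kind are known as Dirichlet averages \cite{Ca}. For $z=w$ the exponents $\omega_j$ are positive, and \eqref{c3} is the identity of Cifarelli and Regazzini \cite{CR} for the mean of a Dirichlet distribution.
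\end{remark*}

\subsection{Removing the exponents}
For $z,w\in\bbD$, define
\[
g_w=\exp\Bigl(\frac12\sum_{j=1}^nh_j(w)\,\ell_j\Bigr),\qquad
v_z=\exp\Bigl(-\frac12\sum_{j=1}^n\overline{h_j(z)}\,\ell_j\Bigr).
\]
Only the boundary values $\lambda_1,\dots,\lambda_n$ appear here. For these values, the cut $\rho_j$ meets $K$ only at $\lambda_j$. Since $\Re h_j>0$ and $\Im\ell_j$ is bounded, the functions $g_w$ and $1/v_z$ tend to zero at each $\lambda_j$. Hence
\begin{equation}
g_w\in A(K),\qquad 1/v_z\in A(K).
\label{c9}
\end{equation}
This is the point where we use that $\lambda_1,\dots,\lambda_n$ lie on $\partial K$. By \eqref{c9} we can define
\begin{equation}
y_w=g_w(T)^*k_w\in H^2,\qquad w\in\bbD .
\label{c10}
\end{equation}

\begin{proposition}\label{prp.key}
For all $z,w\in\bbD$ and $f\in A(K)$,
\begin{equation}
\jap{f(T)k_z,y_w}=\sum_{s=0}^{n-1}\frac{\overline{G_s(z)}}{G_s(w)(1-\overline zw)}\cdot\frac1{2\pi i}\int_{I_s}f\,v_z\,e^{-\omega_*(z,w)\ell_*}\,d\lambda .
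\label{c11}
\end{equation}
\end{proposition}

\begin{proof}
The functional calculus is multiplicative, so $\jap{f(T)k_z,y_w}=\jap{(g_wf)(T)k_z,k_w}$. Apply Lemma~\ref{lma.bdry} to $g_wf$ and observe that $g_w\Pi=v_ze^{-\omega_*\ell_*}$.
\end{proof}

\section{Values on the boundary: proof of Theorem~\ref{thm.cyc}(i)}\label{sec.d}

In this section there is no interior value. So the factor $e^{-\omega_*\ell_*}$ is absent from \eqref{c11}, and \emph{the integrals in \eqref{c11} do not depend on $w$}.

\subsection{Reduction to $n-1$ integrals}
The function $fv_z$ is holomorphic in $\Int K$. It is continuous on $K$ except at the points $\lambda_j$, where it is $O(\abs{\lambda-\lambda_j}^{-1/2})$. By Cauchy's theorem,
\[
\sum_{s=0}^{n-1}\int_{I_s}fv_z\,d\lambda=0 .
\]
We use this relation to eliminate the integral over $I_0$ from \eqref{c11}. Since $G_0=1$, the result is
\begin{equation}
\jap{f(T)k_z,y_w}=\sum_{s=1}^{n-1}\frac{Q_s(z,w)}{2\pi i}\int_{I_s}fv_z\,d\lambda,
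\qquad
Q_s(z,w)=\frac{\overline{G_s(z)}-G_s(w)}{G_s(w)(1-\overline zw)} .
\label{d1}
\end{equation}
In particular, by \eqref{c9} we may take $f=p/v_z$, where $p$ is a polynomial. With $x_z=(1/v_z)(T)k_z$, this gives
\begin{equation}
\jap{p(T)x_z,y_w}=\sum_{s=1}^{n-1}\frac{Q_s(z,w)}{2\pi i}\int_{\lambda_s}^{\lambda_{s+1}}p(\lambda)\,d\lambda .
\label{d2}
\end{equation}
For $n=3$ this is the identity \eqref{a3}.

\subsection{Linear independence}

\begin{lemma}\label{lma.ind}
If $\f$ is not a step function, then the vectors $y_w$, $w\in\bbD$, are linearly independent.
\end{lemma}

\begin{proof}
Since $\f$ is not a step function, there is $t\in\{1,\dots,n-1\}$ such that $E_1\cup\dots\cup E_t$ is not a finite union of arcs. By Lemma~\ref{lma.rat}(i), the function $G_t$ is not rational.

Suppose that $\sum_{r=1}^N\overline{b_r}\,y_{w_r}=0$, where the points $w_r\in\bbD$ are distinct and not all $b_r$ vanish. Choose a polynomial $q$ with $q(\lambda_j)=0$ for $j\le t$ and $q(\lambda_j)=1$ for $j>t$. For $p=q'$, the integral in \eqref{d2} equals $1$ if $s=t$ and $0$ otherwise. Hence $\sum_rb_rQ_t(z,w_r)=0$ for all $z\in\bbD$, that is,
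\[
\overline{G_t(z)}\,\sum_{r=1}^N\frac{b_r}{G_t(w_r)(1-\overline zw_r)}=\sum_{r=1}^N\frac{b_r}{1-\overline zw_r} .
\]
Both sums are rational functions of $\overline z$. The first one is not identically zero, by the linear independence of reproducing kernels. It follows that $G_t$ is rational, which is a contradiction.
\end{proof}

\subsection{Concluding the proof}
Let $Z\subset\bbD$ be finite and non-empty. Take any distinct points $w_1,\dots,w_N\in\bbD$ and consider the linear system
\begin{equation}
\sum_{r=1}^Nb_rQ_s(z,w_r)=0,\qquad z\in Z,\quad s=1,\dots,n-1 .
\label{d3}
\end{equation}
Its space of solutions has dimension at least $N-(n-1)\abs Z$. For a solution $b$, put $y=\sum_r\overline{b_r}\,y_{w_r}$. By \eqref{d1}, we have $\jap{p(T)k_z,y}=0$ for all $z\in Z$ and all polynomials $p$. Thus $y\perp\calM(Z)$. By Lemma~\ref{lma.ind}, the map $b\mapsto y$ is injective, and therefore
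\[
\dim\calM(Z)^\perp\ge N-(n-1)\abs Z .
\]
Since $N$ is arbitrary, Theorem~\ref{thm.cyc}(i) is proved. \qed

\section{One interior value: proof of Theorem~\ref{thm.cyc}(ii)}\label{sec.e}

\subsection{Fixing the remaining exponent}
Now the value $\lambda_*$ is present, and $E_*$ is not a finite union of arcs. The exponent $\omega_*(z,w)$ in \eqref{c11} cannot be removed by the functional calculus. Instead, we keep it fixed by restricting $w$.

By Lemma~\ref{lma.rat}(ii), there is an infinite set $W\subset\bbD$ on which $h_*$ is constant. For $w\in W$, the exponent $\omega_*(z,w)$ depends on $z$ only; we denote it by $\gamma(z)$. By \eqref{c1}, we have $\Re\gamma(z)>0$. For $w\in W$, formula \eqref{c11} becomes
\begin{equation}
\jap{f(T)k_z,y_w}=\sum_{s=0}^{n-1}\frac{\overline{G_s(z)}}{G_s(w)(1-\overline zw)}\cdot\frac1{2\pi i}\int_{I_s}f\,v_z\,e^{-\gamma(z)\ell_*}\,d\lambda ,
\label{e1}
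\end{equation}
and again the integrals do not depend on $w$.

\subsection{Linear independence}

\begin{lemma}\label{lma.ind2}
The vectors $y_w$, $w\in W$, are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum_{r=1}^N\overline{b_r}\,y_{w_r}=0$, where the points $w_r\in W$ are distinct. Fix $z\in\bbD$, write $\gamma=\gamma(z)$ and put
\begin{equation}
d_s(z)=\sum_{r=1}^N\frac{b_r\,\overline{G_s(z)}}{G_s(w_r)(1-\overline zw_r)},\qquad s=0,\dots,n-1 .
\label{e2}
\end{equation}
Let $u$ be the bounded function on $\partial K$ which equals $d_s(z)e^{-\gamma\ell_*}$ on $I_s$. Taking $f=p/v_z$ in \eqref{e1}, we see that $\int_{\partial K}pu\,d\lambda=0$ for all polynomials $p$. Hence the Cauchy integral
\[
C(\mu)=\frac1{2\pi i}\int_{\partial K}\frac{u(\lambda)}{\lambda-\mu}\,d\lambda
\]
vanishes for large $\abs\mu$, and so for all $\mu\notin K$.

The density $u$ is smooth on $I_0$. By the Sokhotski--Plemelj formula, $C$ extends continuously from $\Int K$ to $I_0$, with boundary values $d_0(z)e^{-\gamma\ell_*}$. So the function $C-d_0(z)e^{-\gamma\ell_*}$ is holomorphic in the connected open set $\Int K\setminus[\lambda_*,\lambda_n]$ and vanishes continuously on $I_0$. It is therefore identically zero. Now $C$ is bounded near $\lambda_*$, whereas $\abs{e^{-\gamma\ell_*(\mu)}}$ is comparable to $\abs{\mu-\lambda_*}^{-\Re\gamma}$ and is unbounded. It follows that $d_0(z)=0$.

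Since $G_0=1$, we have shown that $\sum_rb_r/(1-\overline zw_r)=0$ for all $z\in\bbD$. Thus all $b_r$ vanish.
\end{proof}

\subsection{Concluding the proof}
Take distinct points $w_1,\dots,w_N\in W$. In the notation \eqref{e2}, the conditions
\[
d_s(z)=0,\qquad z\in Z,\quad s=0,\dots,n-1,
\]
are $n\abs Z$ linear equations for $b_1,\dots,b_N$. By \eqref{e1}, each solution gives a vector $\sum_r\overline{b_r}\,y_{w_r}$ orthogonal to $\calM(Z)$. By Lemma~\ref{lma.ind2}, we get $\dim\calM(Z)^\perp\ge N-n\abs Z$. Since $W$ is infinite, $N$ is arbitrary, and Theorem~\ref{thm.cyc}(ii) is proved. \qed

\appendix

\section{Step functions: proof of Proposition~\ref{prp.step}}\label{app.a}

We use the standard factorisation of piecewise continuous symbols (see e.g. \cite[Chapter~5]{BS}). As in \cite{Pe83,Pe93}, we then integrate the resolvent along contours crossing the spectrum. Write $T=T_\f$. We may assume that $\f$ is not constant. We may also assume that neither $T$ nor $T^*$ has an eigenvector, since otherwise there is nothing to prove.

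Let $\xi_1,\dots,\xi_M$ be the jump points of $\f$, numbered counterclockwise. Let $a_{k-1}$ and $a_k$ be the values of $\f$ just before and just after $\xi_k$, so that $a_0=a_M$. Let $\Sigma$ be the union of the segments $[a_{k-1},a_k]$. We call a point of $\Sigma$ \emph{regular} if it is not a value of $\f$ and, in some neighbourhood of it, $\Sigma$ coincides with a straight line. All but finitely many points of $\Sigma$ are regular.

\medskip
\emph{Step 1: factorisation.}
For $\lambda\notin\Sigma$, put
\[
\beta_k=\beta_k(\lambda)=\frac1{2\pi i}\Log\frac{a_{k-1}-\lambda}{a_k-\lambda},\qquad\text{so that}\quad\abs{\Re\beta_k}<\frac12,
\]
and define, using principal branches,
\[
U_\lambda(\zeta)=\prod_{k=1}^M(1-\zeta/\xi_k)^{-\beta_k},\qquad
V_\lambda(\zeta)=\prod_{k=1}^M(1-\xi_k/\zeta)^{-\beta_k},\qquad\zeta\in\bbT .
\]
Then $U_\lambda$ and $\overline{V_\lambda}$ belong to $H^2$ and equal $1$ at the origin. For $\zeta=\xi_ke^{i\theta}$ with $0<\theta<2\pi$, we have
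\[
(1-\zeta/\xi_k)^{\beta_k}(1-\xi_k/\zeta)^{-\beta_k}=e^{i\beta_k(\theta-\pi)} .
\]
So when $\zeta$ passes through $\xi_k$, the ratio $V_\lambda/U_\lambda$ is multiplied by $e^{-2\pi i\beta_k}$, and so is $\f-\lambda$. Thus $(\f-\lambda)U_\lambda/V_\lambda$ is continuous on $\bbT$, and its logarithmic derivative with respect to $\arg\zeta$ is the constant $-i\sum_k\beta_k$. It follows that
\begin{equation}
(\f-\lambda)U_\lambda=c(\lambda)\,\zeta^{\varkappa}\,V_\lambda,\qquad\varkappa=-\sum_k\beta_k\in\bbZ,\qquad c(\lambda)\ne0 .
\label{f1}
\end{equation}

If $\varkappa<0$, then \eqref{f1} shows that $U_\lambda$ is an eigenvector of $T$. Replacing $(\f,\lambda)$ by $(\overline\f,\overline\lambda)$ changes $\beta_k$ to $-\overline{\beta_k}$ and $\varkappa$ to $-\varkappa$. So if $\varkappa>0$, then $T^*=T_{\overline\f}$ has an eigenvector. By our assumption, $\varkappa=0$ for all $\lambda\notin\Sigma$.

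Put $X(\lambda)=-U_\lambda/c(\lambda)$, and let $Y(\lambda)$ be the vector constructed in the same way from $(\overline\f,\overline\lambda)$. By \eqref{f1},
\begin{equation}
(\lambda-T)X(\lambda)=k_0,\qquad(\overline\lambda-T^*)Y(\lambda)=k_0,\qquad\lambda\notin\Sigma .
\label{f2}
\end{equation}

\medskip
\emph{Step 2: the scalar function $\Phi$.}
Let $\Phi(\lambda)=\jap{X(\lambda),k_0}=-1/c(\lambda)$. Evaluating \eqref{f1} at a fixed $\zeta$ other than a jump point, we see that $\Phi$ is holomorphic in $\bbC\setminus\Sigma$. We also see that it extends continuously to $\Sigma$ from each side near every regular point. The functions $\log\abs{U_\lambda}$ and $\log\abs{V_\lambda}$ have mean zero, so \eqref{f1} gives
\begin{equation}
\abs{\Phi(\lambda)}=\exp\Bigl(-\int_\bbT\log\abs{\f-\lambda}\,dm\Bigr)=\prod_{j\in\calJ}\abs{\lambda-\lambda_j}^{-m(E_j)} .
\label{f3}
\end{equation}
By \eqref{f2}, we have $\jap{k_0,Y(\mu)}=\jap{(\mu-T)X(\mu),Y(\mu)}=\Phi(\mu)$. Using \eqref{f2} once more, we get
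\begin{equation}
(\mu-\lambda)\jap{X(\lambda),Y(\mu)}=\Phi(\lambda)-\Phi(\mu),\qquad\lambda,\mu\notin\Sigma .
\label{f4}
\end{equation}

We claim that there are infinitely many regular points across which $\Phi$ does not extend holomorphically. If not, $\Phi$ would extend holomorphically to a punctured disc centred at a value $\lambda_j$. By \eqref{f3}, its modulus there would be comparable to $\abs{\lambda-\lambda_j}^{-m(E_j)}$. This is impossible for an isolated singularity, since $0<m(E_j)<1$.

Choose two such points. Let $\Delta$ and $\Delta'$ be disjoint closed discs centred at them. We take the discs so small that each concentric disc of twice the radius contains no value of $\f$ and meets $\Sigma$ exactly along a diameter.

\medskip
\emph{Step 3: two vectors.}
For $\lambda\in(\Delta\cup\Delta')\setminus\Sigma$, the numbers $\Im\beta_k$ are bounded. The number $2\pi\abs{\Re\beta_k}$ is the angle subtended at $\lambda$ by $[a_{k-1},a_k]$, so
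\[
1-2\abs{\Re\beta_k}\ge\delta\dist(\lambda,\Sigma)
\]
with some $\delta>0$. Further, $\int_\bbT\abs{1-\zeta}^{-2t}dm\le C/(1-2t)$ for $\abs t<1/2$. Since the points $\xi_k$ are distinct and $1/c=-\Phi$ is bounded on these discs, we obtain
\[
\norm{X(\lambda)}+\norm{Y(\lambda)}\le C\dist(\lambda,\Sigma)^{-1/2}.
\]
Hence the integrals
\[
x=\int_{\partial\Delta}X(\lambda)\,d\lambda,\qquad y=\int_{\partial\Delta'}Y(\mu)\,d\overline\mu
\]
converge absolutely in $H^2$. By \eqref{f2} and induction on $N\ge0$,
\[
T^Nx=\int_{\partial\Delta}\lambda^NX(\lambda)\,d\lambda,\qquad
(T^*)^Ny=\int_{\partial\Delta'}\overline\mu^{\,N}Y(\mu)\,d\overline\mu .
\]
By \eqref{f4},
\[
\jap{T^Nx,y}=\int_{\partial\Delta}\int_{\partial\Delta'}\lambda^N\,\frac{\Phi(\lambda)-\Phi(\mu)}{\mu-\lambda}\,d\mu\,d\lambda=0 .
\]
Indeed, the discs are disjoint, so the term with $\Phi(\lambda)$ vanishes after integration in $\mu$, and the term with $\Phi(\mu)$ vanishes after integration in $\lambda$.

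\medskip
\emph{Step 4: the vectors are non-zero.}
Suppose that $x=0$. Then $\int_{\partial\Delta}\lambda^N\Phi(\lambda)\,d\lambda=\jap{T^Nx,k_0}=0$ for all $N\ge0$. Applying Cauchy's theorem in the two half-discs, we see that the jump of $\Phi$ across the diameter $\Sigma\cap\Delta$ integrates to zero against all polynomials. This jump is continuous, so it vanishes by the Weierstrass theorem. By Morera's theorem, $\Phi$ is then holomorphic at the centre of $\Delta$, contrary to our choice. Thus $x\ne0$. In the same way $y\ne0$, because
\[
\jap{k_0,(T^*)^Ny}=\int_{\partial\Delta'}\mu^N\Phi(\mu)\,d\mu .
\]

The closed span of $\{T^Nx:N\ge0\}$ is invariant under $T$, contains $x\ne0$ and is orthogonal to $y\ne0$. This proves Proposition~\ref{prp.step}. \qed

\end{document}
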